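\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathbb B}

\title[On the commutant of $C(X)$ for amenable actions]{On the commutant of $C(X)$ in representations of $C^*$-crossed products by amenable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C^*(\Sigma)$ be the crossed product associated with an amenable action of a discrete group on a compact Hausdorff space $X$. We prove that, for every representation $\tilde\pi=\pi\times u$, the commutant of $\pi(C(X))$ in $\tilde\pi(C^*(\Sigma))$ meets every non-zero ideal non-trivially. For the group $\mathbb Z$ this removes the totality hypothesis from a theorem of Svensson and Tomiyama. The result is optimal: an action is amenable precisely when the conclusion holds for all representations of all its extensions. Our proof applies to every quotient of the $C^*$-algebra of an amenable \'etale groupoid, possibly twisted or non-Hausdorff, and needs no countability assumption. We also treat intermediate subalgebras and norm one projections onto the commutant.
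\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=(X,G)$ be a dynamical system in which a discrete group $G$ acts on a compact Hausdorff space $X$, and let $C^*(\Sigma)$ be the full crossed product. A representation of $C^*(\Sigma)$ has the form $\tilde\pi=\pi\times u$ for a covariant pair $(\pi,u)$, and $\pi(C(X))'$ will mean the commutant of $\pi(C(X))$ inside $\tilde\pi(C^*(\Sigma))$. A subalgebra has the \emph{intersection property} if it contains a non-zero element of each non-zero ideal. Our point of departure is the following theorem of Svensson and Tomiyama.

\begin{thm}\cite[Theorem 4.3 and Corollary 4.4]{ST}\label{background}
Let $G=\mathbb Z$. If a certain family $\Phi'(\tilde\pi)$ of pure states is total on $\tilde\pi(C^*(\Sigma))$, then $\pi(C(X))'$ has the intersection property in $\tilde\pi(C^*(\Sigma))$. This is the case when $\tilde\pi$ is faithful.
\end{thm}

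The faithful case has since been generalized considerably. Brown, Nagy, Reznikoff, Sims and Williams \cite{BNRSW} proved that the algebra of the interior of the isotropy has the intersection property in the reduced $C^*$-algebra of a Hausdorff \'etale groupoid, and Armstrong \cite{Arm} allowed a twist. For non-Hausdorff groupoids, Christensen and Neshveyev \cite{CN1} and Starling \cite{Sta} obtained versions modulo the singular ideal, whose vanishing has been characterized for amenable isotropy by Hume \cite{Hume}. Zarikian \cite{Zar} showed that the commutant of $C(X)$ in a reduced crossed product has a unique and faithful pseudo-expectation.

These theorems concern the reduced algebra itself, and they do not pass to its quotients. Already for $G=\mathbb Z$, the image of $C(X)'$ under a representation may be smaller than $\pi(C(X))'$ and may lack the intersection property \cite[Example 4.5]{ST}. Elements of $\pi(C(X))'$ have to be found in the quotient, where Fourier coefficients are in general not defined. The closest work on arbitrary ideals is the description of the primitive ideal space in \cite{CN2}, which assumes that the isotropy groups have local polynomial growth, or a related representation-theoretic property.

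Here we treat all representations, with no restriction beyond amenability. The main result, Theorem~\ref{main}, says that the commutant of a commutative subalgebra has the intersection property whenever the ambient algebra is spanned by normalizers whose dynamics is amenable. This hypothesis is inherited by quotients. Hence $\pi(C(X))'$ has the intersection property for \emph{every} representation of the crossed product by \emph{any} amenable action, and likewise for amenable twisted \'etale groupoids (Corollary~\ref{reps}). In particular the hypothesis in Theorem~\ref{background} is superfluous, and in fact always satisfied (Corollary~\ref{total}). Theorem~\ref{converse} supplies the converse, so that Theorem~\ref{background} holds for all systems and all representations exactly when $\mathbb Z$ is replaced by an amenable group. In Section~\ref{sec:inter} we extend the intersection property to all $C^*$-algebras between $\pi(C(X))'$ and $\tilde\pi(C^*(\Sigma))$, and show that a norm one projection onto $\pi(C(X))'$ is unique and faithful when it exists.

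The main new step is Proposition~\ref{descent}, which does not use amenability. It attaches a completely positive map to any ideal that misses the commutant, by induction on the set of normalizers, from a given finite collection, that fix a point. This is an analytic counterpart of the argument by shortening of supports used for algebraic crossed products in \cite{SSD}. The induction involves no approximation. Amenability is used only once, afterwards, in a variant of the familiar proof that full and reduced norms agree \cite{AD}.

\section{Notation and preliminaries}

Representations are non-degenerate, and ideals are two-sided but need not be closed. If $I$ is an ideal and $a\in\bar I$ is positive, then $(a-\varepsilon)_+\in I$ for every $\varepsilon>0$ \cite[Theorem 5.6.1]{Ped}. As in \cite[Proposition 4.2]{ST}, it therefore suffices to verify the intersection property of a $C^*$-subalgebra for closed ideals.

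We abbreviate ``unital completely positive'' to ucp. By the theorems of Arveson and Choi \cite[Theorems 7.5 and 3.18]{Pau}, a representation $\tau$ of a non-degenerate $C^*$-algebra $C\subseteq\B(H)$ extends to a ucp map $\Gamma:\B(H)\to\B(H_\tau)$, and then
\[
\Gamma(cR)=\tau(c)\Gamma(R),\qquad \Gamma(Rc)=\Gamma(R)\tau(c)\qquad(c\in C,\ R\in\B(H)).
\]
We call $\Gamma$ an \emph{Arveson extension} of $\tau$. Also, a ucp map that sends a projection $p$ to $1$ takes the same value at $R$ and at $pRp$.

Let $A$ be a $C^*$-algebra and let $D=C_0(X)$ be a commutative $C^*$-subalgebra containing an approximate unit of $A$. We write $D'$ for the commutant of $D$ in $A$. An element $n\in A$ is a \emph{normalizer} if $n^*Dn\cup nDn^*\subseteq D$. In that case $|n|=(n^*n)^{1/2}$ lies in $D$, and we put $\dom n=\{x:|n|(x)>0\}$. By \cite{Kum} (see also \cite[\S4]{Ren1}) there is a homeomorphism $\alpha_n:\dom n\to\dom n^*$ such that
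\begin{equation}\label{eq:alpha}
(n^*fn)(x)=f(\alpha_nx)\,|n|^2(x)\qquad(f\in D,\ x\in\dom n),
\end{equation}
and $\alpha_{nm}=\alpha_n\circ\alpha_m$, $\alpha_{n^*}=\alpha_n^{-1}$. An equation involving $\alpha_nx$ will include the assertion that $x\in\dom n$, and $f\circ\alpha_n$ is extended by zero outside $\dom n$. It follows from \eqref{eq:alpha} that $(nn^*)(\alpha_nx)=|n|^2(x)$ and that
\begin{equation}\label{eq:comm}
fn\varphi=n\,(f\circ\alpha_n)\varphi\qquad(f\in D,\ \varphi\in C_c(\dom n)).
\end{equation}
Moreover, $n$ is a norm limit of elements $n\varphi$ with $\varphi\in C_c(\dom n)$. Borrowing a term from \cite{Pit}, we call a set $\N$ of normalizers a \emph{skeleton} if it contains $D$, is closed under products and adjoints, and has dense linear span in $A$.

Let $\G$ be an \'etale groupoid, not necessarily Hausdorff, with unit space $X$. An open bisection $U$ defines a homeomorphism $\beta_U=r\circ(s|_U)^{-1}$ of $s(U)$ onto $r(U)$. Let $\mathcal C_c(\G)$ be the span of the spaces $C_c(U)$, the functions being extended by zero, and put $\|\xi\|_z=\sum_{r(\gamma)=z}|\xi(\gamma)|$ for $z\in X$. The groupoid is \emph{amenable} (cf.\ \cite{Ren2}) if there is a net of non-negative functions $\xi_i\in\mathcal C_c(\G)$ such that
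\begin{equation}\label{eq:amen}
\|\xi_i\|_z\to1,\qquad \sum_{r(\gamma')=s(\gamma)}|\xi_i(\gamma\gamma')-\xi_i(\gamma')|\to0,
\end{equation}
uniformly for $z$ and $\gamma$ in compact subsets of $X$ and $\G$. A group action is amenable if its transformation groupoid is. All actions of amenable groups are amenable.

\begin{defn}
A skeleton $\N$ is \emph{amenable} if there is an amenable \'etale groupoid $\G$ with unit space $X$ such that the maps $\alpha_n$, $n\in\N$, and the maps $\beta_U$ have the same set of germs.
\end{defn}

\begin{ex}\label{examples}
Let $\delta_g$, $g\in G$, be the canonical unitaries of $C^*(\Sigma)$. The elements $f\delta_g$ form a skeleton, and $\alpha_{f\delta_g}$ is a restriction of $g$. This skeleton is amenable if the action is. Similarly, in the $C^*$-algebra of a twisted amenable \'etale groupoid, $C_0(X)$ and the compactly supported continuous sections over open bisections form an amenable skeleton.
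\end{ex}

\begin{lem}\label{quot}
If $\N$ is an amenable skeleton for $D\subseteq A$ and $q$ is a $*$-homomorphism defined on $A$, then $q(\N)$ is an amenable skeleton for $q(D)\subseteq q(A)$.
\end{lem}

\begin{proof}
We have $q(D)=C_0(X_q)$ for a closed set $X_q\subseteq X$. The ideal $D\cap\ker q$ is invariant under $f\mapsto n^*fn$, so \eqref{eq:alpha} shows that $X_q$ is invariant under every $\alpha_n$, and that $\alpha_{q(n)}$ is the restriction of $\alpha_n$ to $X_q\cap\dom n$. Thus $X_q$ is $\G$-invariant, and it remains to restrict $\G$ and the net in \eqref{eq:amen} to $X_q$.
\end{proof}

We next express amenability in terms of normalizers. For a finite family $\mathbf m=(m_j)$ in $\N$ put
\[
\mu_{\mathbf m}(z,y)=\sum_{j:\ \alpha_{m_j}y=z}|m_j|^2(y)\qquad(z,y\in X).
\]

\begin{lem}\label{reiter}
An amenable skeleton $\N$ has a subset $\N_0$ with dense span and with the following property. Given finitely many elements of $\N_0$ and $\varepsilon>0$, there is a finite family $\mathbf m$ in $\N$ with $h:=\sum_jm_jm_j^*\le1$ such that each given element $n$ satisfies
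\begin{enumerate}
\item[(i)] $\|n-nh\|\le\varepsilon$;
\item[(ii)] there is a finite family $\mathbf l$ in $\N$ with $\|\sum_il_il_i^*\|\le\varepsilon$ and
\[
|n|(z)\,|\mu_{\mathbf m}(\alpha_nz,y)-\mu_{\mathbf m}(z,y)|\le\mu_{\mathbf l}(z,y)\qquad(z\in\dom n,\ y\in X).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Call a function on $\G$ \emph{elementary} if it is a finite sum of non-negative functions $\zeta_j\in C_c(U_j)$, with the $U_j$ open bisections. We make two observations.

First, for an elementary function $\zeta$ there is a finite family $\mathbf m$ in $\N$ with
\begin{equation}\label{eq:realize}
\mu_{\mathbf m}(z,y)=\sum_{r(\gamma)=z,\ s(\gamma)=y}\zeta(\gamma),\qquad \sum_j(m_jm_j^*)(z)=\|\zeta\|_z.
\end{equation}
Indeed, using a partition of unity we may assume that each $\beta_{U_j}$ is a restriction of some $\alpha_{n_j}$. Write $\zeta_j=h_j\circ r$ on $U_j$, with $h_j\in C_c(r(U_j))$, and take $m_j=(h_j/n_jn_j^*)^{1/2}n_j$.

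Second, suppose that $\eta\in\mathcal C_c(\G)$ is real and that $c$ is a continuous function on $X$ with $\|\eta\|_z<c(z)$ for all $z$. Then
\begin{equation}\label{eq:jordan}
\eta=\eta^+-\eta^-,\quad\text{with $\eta^\pm$ elementary and }\|\eta^++\eta^-\|_z\le c(z)\text{ for all }z.
\end{equation}
To see this, write $\eta=\sum_i(h_i\circ r)1_{U_i}$ with real $h_i\in C_c(r(U_i))$, and fix $z_0$. If $z_0\notin r(U_i)$, then $h_i$ vanishes near $z_0$. Divide the other indices into classes $C$ according to the point of $U_i$ with range $z_0$, and put $U_C=\bigcap_{i\in C}U_i$ and $h_C=\sum_{i\in C}h_i$. Then $\sum_C|h_C(z_0)|=\|\eta\|_{z_0}$. So $z_0$ has an open neighbourhood $O\subseteq\bigcap_Cr(U_C)$ such that $\sum_C|h_C|<c$ on $O$ and $\eta=\sum_C(h_C\circ r)1_{U_C}$ on $r^{-1}(O)$. Cover the supports of the $h_i$ by finitely many such neighbourhoods, multiply by a subordinate partition of unity, and split each term into positive and negative parts. This gives \eqref{eq:jordan}.

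For non-negative $\xi\in\mathcal C_c(\G)$ the function $z\mapsto\|\xi\|_z$ is continuous. Applying \eqref{eq:jordan} with $c(z)=\|\xi\|_z+\varepsilon$, we obtain an elementary $\xi^+$ with $\|\xi^+-\xi\|_z\le\varepsilon/2$ for all $z$. We may thus assume that the $\xi_i$ in \eqref{eq:amen} are elementary. After dividing $\xi_i(\gamma)$ by $\max(1,\|\xi_i\|_{r(\gamma)})$, we may also assume that $\|\xi_i\|_z\le1$.

Let $\N_0$ consist of those $n\in\N$ for which there is an open bisection $U$ such that $|n|\in C_c(s(U))$ and $\alpha_n=\beta_U$ on $\dom n$. By a partition of unity, $\N_0$ has dense span. For such an $n$, let $\gamma_z$ be the element of $U$ with source $z$, and put
\[
\eta_i(\gamma)=|n|(z)\bigl(\xi_i(\gamma_z\gamma)-\xi_i(\gamma)\bigr),\qquad z=r(\gamma),
\]
with the value $0$ if $z\notin s(U)$. Then $\eta_i\in\mathcal C_c(\G)$, and $\sup_z\|\eta_i\|_z\to0$ by \eqref{eq:amen}. Choose $i$ so large that, for each given $n$, this supremum is less than $\varepsilon$ and $|n|(z)(1-\|\xi_i\|_z)\le\varepsilon$ for all $z$. Let $\mathbf m$ correspond to $\xi_i$ as in \eqref{eq:realize}; then (i) holds. For (ii), decompose $\eta_i$ as in \eqref{eq:jordan} with $c=\varepsilon$, and let $\mathbf l$ correspond to $\eta_i^++\eta_i^-\ge|\eta_i|$.
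\end{proof}

\section{Ideals that miss the commutant}\label{sec:descent}

In this section $\N$ is an arbitrary skeleton for $D\subseteq A$. We let $A$ act on the space $H$ of its universal representation, and write $P$ for the spectral measure of $D$ on $H$. Thus, for open $U\subseteq X$, the range of $P(U)$ is the closed span of $C_0(U)H$.

For $n\in\N$ let $Z_n$ be the closed set of points that are moved neither by $\alpha_n$ nor by $\alpha_n^{-1}$, that is,
\[
X\setminus Z_n=\{x\in\dom n:\alpha_nx\ne x\}\cup\{x\in\dom n^*:\alpha_n^{-1}x\ne x\}.
\]
It contains $\Fix(n)=\{x:\alpha_nx=x\}$, and $Z_f=X$ for $f\in D$. For a finite set $T\subseteq\N$ put
\[
Z_T=\bigcap_{n\in T}Z_n,\qquad p_T=P(X\setminus Z_T),\qquad A_T=C^*(D\cup T),
\]
\[
C_T=\{a\in A_T:ap_T=0\}.
\]
In particular $Z_\emptyset=X$ and $C_\emptyset=A_\emptyset=D$.

\begin{lem}\label{CT}
The projection $p_T$ commutes with $A_T$, and $D(1-p_T)$ is central in $A_T(1-p_T)$. Consequently $C_T$ is a closed ideal of $A_T$ contained in $D'$.
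\end{lem}

\begin{proof}
Let $n\in T\cup T^*$. The map $\alpha_n$ either fixes a point of its domain or sends it into $X\setminus Z_n$, so it leaves $X\setminus Z_T$ invariant. Hence $(nf)(nf)^*\in C_0(X\setminus Z_T)$ for $f\in C_0(X\setminus Z_T)$, and $n$ leaves $p_TH$ invariant. This proves the first assertion. For $f\in D$, \eqref{eq:alpha} gives
\[
[n,f]^*[n,f]=|f-f\circ\alpha_n|^2|n|^2,
\]
which vanishes on $Z_T$. So $[n,f](1-p_T)=0$, and the second assertion follows. Finally, if $a\in C_T$, then $[a,f]$ vanishes on both $p_TH$ and $(1-p_T)H$.
\end{proof}

Fix a closed ideal $J$ of $A$. For $y\in X$ put
\[
K_y=\{\xi\in H:J\xi=0\text{ and }f\xi=f(y)\xi\text{ for all }f\in D\}.
\]
These subspaces are mutually orthogonal. By \eqref{eq:alpha}, a normalizer $n$ maps $K_y$ into $K_{\alpha_ny}$ if $y\in\dom n$, and annihilates it otherwise. Hence $A$ has a representation $\sigma$ on $K=\bigoplus_yK_y$, and $\sigma(J)=0$. Let
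\[
\M=\prod_{y\in X}\B(K_y)\subseteq\B(K).
\]
We let a function $g\in\ell^\infty(X)$ act as the scalar $g(y)$ on $K_y$; this is a central element of $\M$. For $n\in\N$ we have $\sigma(n)1_{Z_n}=1_{Z_n}\sigma(n)\in\M$.

\begin{pro}\label{descent}
Suppose that $J\cap C_T=\{0\}$ for every finite $T\subseteq\N$. Then there is a ucp map $\Psi:\M\to\B(H)$ such that
\begin{equation}\label{eq:psi}
\Psi(\sigma(n)1_{Z_n}R)=n\,\Psi(1_{Z_n}R)\qquad(n\in\N,\ R\in\M).
\end{equation}
\end{pro}

\begin{proof}
The ucp maps from $\M$ to $\B(H)$ form a compact set in the topology of pointwise weak operator convergence. It is therefore enough to fix a finite set $F\subseteq\N$ and obtain \eqref{eq:psi} for $n\in D\cup F$. For $T\subseteq F$ put
\[
W_T=X\setminus\bigcup_{n\in F\setminus T}Z_n,\qquad Y_T=W_T\cap Z_T.
\]
Thus $x\in Y_T$ precisely when $\{n\in F:x\in Z_n\}=T$. The sets $Y_T$ partition $X$, the sets $W_T$ are open, and
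\begin{equation}\label{eq:strata}
W_T\setminus Z_T=\bigcup_{S\subsetneq T}Y_S.
\end{equation}
By Lemma~\ref{CT}, $P(Y_T)$ commutes with $A_T$. Let $\lambda_T$ be the representation of $A_T$ on $P(Y_T)H$.

Call a representation $\tau$ of $A_T$ \emph{admissible} if there is a ucp map $\Theta:\M\to\B(H_\tau)$ with
\begin{equation}\label{eq:adm}
\Theta(1_{W_T})=1,\qquad \Theta(\sigma(n)1_{Z_n}R)=\tau(n)\Theta(1_{Z_n}R)\quad(n\in D\cup T,\ R\in\M).
\end{equation}
Direct sums of admissible representations are admissible. If $\tau$ is admissible and $\ker\tau\subseteq\ker\tau'$, then $\tau'$ is admissible, as we see by composing $\Theta$ with an Arveson extension of $\tau(a)\mapsto\tau'(a)$.

Suppose that $\lambda_S$ is admissible, and regard the corresponding map as a map $\Psi_S:\M\to\B(H)$ with $\Psi_S(1)=\Psi_S(1_{W_S})=P(Y_S)$. Then $\Psi_S$ satisfies \eqref{eq:psi} for \emph{all} $n\in D\cup F$. For $n\in D\cup S$ this is \eqref{eq:adm}. For $n\in F\setminus S$ both sides vanish, because $Z_n\cap W_S=\emptyset$. Once every $\lambda_S$ is known to be admissible, $\Psi=\sum_{S\subseteq F}\Psi_S$ will thus be the required map.

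We show that $\lambda_T$ is admissible, assuming inductively that $\lambda_S$ is admissible for all $S\subsetneq T$. Since $D(1-p_T)$ is central in $A_T(1-p_T)$, every irreducible representation of the latter algebra acts on $D$ as evaluation at a point of $Z_T$. Suppose that $a\in A_T$ is annihilated by all those for which the point lies in $Y_T$. For $f\in C_0(W_T)$, the element $af(1-p_T)$ is then annihilated by all of them, so it is zero. Hence $aP(Y_T)=0$. By the permanence properties above, it now suffices to prove that an irreducible representation $\tau$ of $A_T$ is admissible if it acts on $D$ as evaluation at a point $y\in Y_T$.

Suppose first that $\tau(C_T)\ne0$, as is automatic when $T=\emptyset$. We have $(J\cap A_T)C_T\subseteq J\cap C_T=\{0\}$, and $\ker\tau$ is a prime ideal, so $\tau(J\cap A_T)=0$. A vector state of $\tau$ therefore extends to a state of $A$ that vanishes on $J$. The cyclic vector of this state lies in $K_y$. As $y\in Z_T$, the space $K_y$ is invariant under $A_T$, and so $\tau$ is equivalent to a subrepresentation of $A_T$ on $K_y$. Since $y\in W_T\cap Z_T$, compression of $\M$ to this subspace satisfies \eqref{eq:adm}.

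Suppose next that $\tau(C_T)=0$. Then $\tau$ factors through $A_Tp_T\subseteq\B(p_TH)$. Composing an Arveson extension with compression to $p_TH$, we obtain a ucp map $\Gamma:\B(H)\to\B(H_\tau)$ that extends $\tau$ and satisfies $\Gamma(p_T)=1$. Choose $f\in C_0(W_T)$ with $0\le f\le1$ and $f(y)=1$. Then $\Gamma(P(W_T))\ge\tau(f)=1$, and \eqref{eq:strata} gives
\[
\Gamma\Bigl(\sum_{S\subsetneq T}P(Y_S)\Bigr)=\Gamma\bigl(p_TP(W_T)\bigr)=1.
\]
So $\Theta=\Gamma\circ\sum_{S\subsetneq T}\Psi_S$ is ucp, and $\Theta(1_{W_T})=1$ because $W_S\subseteq W_T$. Each $\Psi_S$ satisfies \eqref{eq:psi} for $n\in D\cup T$, and $\Gamma$ is an $A_T$-module map. Hence $\Theta$ satisfies \eqref{eq:adm}, which completes the induction.
\end{proof}

The next two lemmas concern a ucp map $\Psi$ satisfying \eqref{eq:psi}.

\begin{lem}\label{rules}
Let $a\in\N$, $f\in D$ and $g\in\ell^\infty(X)$.
\begin{enumerate}
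\item[(i)] If $g$ vanishes outside $Z_a$, then $\Psi(\sigma(a)g)=a\Psi(g)=\Psi(g)a$. In particular $\Psi(fg)=f\Psi(g)=\Psi(g)f$ for every $g$.
\item[(ii)] $fa\Psi(g)=a\Psi((f\circ\alpha_a)g)$.
\item[(iii)] $\|a\Psi(g)a^*\|\le\|\,|a|^2g\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The first equality in (i) is \eqref{eq:psi}. For the second, apply the first to $a^*$ and $\bar g$, take adjoints, and use $g\sigma(a)=\sigma(a)g$. For $\varphi\in C_c(\dom a)$, \eqref{eq:comm} and (i) give $fa\varphi\Psi(g)=a\varphi\Psi((f\circ\alpha_a)g)$, and (ii) follows by letting $a\varphi\to a$. If $a=v|a|$ is the polar decomposition, then $a\Psi(g)a^*=v\Psi(|a|^2g)v^*$ by (i), whence (iii).
\end{proof}

\begin{lem}\label{compare}
Let $a_1,\dots,a_k\in\N$, and let $g_1,\dots,g_k\in\ell^\infty(X)$ be real. If
\[
\sum_{j:\ \alpha_{a_j}y=z}|a_j|^2(y)g_j(y)\ge0\qquad\text{for all }z,y\in X,
\]
then $\sum_ja_j\Psi(g_j)a_j^*\ge0$.
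\end{lem}

\begin{proof}
Let $v_{ij}$ be the characteristic function of $\Fix(a_i^*a_j)=\{y:\alpha_{a_i}y=\alpha_{a_j}y\}$. For $g\in\ell^\infty(X)$, Lemma~\ref{rules}(i) shows that $a_i^*a_j$ commutes with $\Psi(v_{ij}g)$, so
\[
(a_ia_i^*)\,a_j\Psi(v_{ij}g)a_j^*=a_i\Psi(v_{ij}g)a_i^*\,(a_ja_j^*).
\]
By Lemma~\ref{rules}(ii) and its adjoint, this reads
\begin{equation}\label{eq:exchange}
a_j\Psi(v_{ij}|a_i|^2g)a_j^*=a_i\Psi(v_{ij}|a_j|^2g)a_i^*.
\end{equation}
Put $w_j=\sum_iv_{ij}|a_i|^2$. Then $w_j\ge|a_j|^2$ and $v_{ij}w_j=v_{ij}w_i$. For $\theta>0$, apply \eqref{eq:exchange} to $g=g_j/(w_j+\theta)$ and sum over $i$ and $j$. We obtain
\[
\sum_ja_j\Psi\Bigl(\frac{w_jg_j}{w_j+\theta}\Bigr)a_j^*
=\sum_ia_i\Psi\Bigl(\frac{\sum_jv_{ij}|a_j|^2g_j}{w_i+\theta}\Bigr)a_i^*,
\]
and the right side is positive by hypothesis. By Lemma~\ref{rules}(iii), the left side is within $\theta\sum_j\|g_j\|_\infty$ of $\sum_ja_j\Psi(g_j)a_j^*$. Now let $\theta\to0$.
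\end{proof}

\section{Ideal intersection property of $D'$ and $\pi(C(X))'$}

We now add amenability and prove the main result.

\begin{thm}\label{main}
Let $D$ be a commutative $C^*$-subalgebra of $A$ that contains an approximate unit of $A$, and suppose that there is an amenable skeleton $\N$. Then $D'$ has the intersection property in $A$. More precisely, every non-zero ideal of $A$ contains a non-zero element of $C_T$ for some finite set $T\subseteq\N$.
\end{thm}

\begin{proof}
Let $J$ be a closed ideal with $J\cap C_T=\{0\}$ for all finite $T\subseteq\N$. We keep the notation of Section~\ref{sec:descent}, with $\Psi$ as in Proposition~\ref{descent}, and show that $\sigma$ is isometric. Since $\sigma(J)=0$, this will give $J=\{0\}$.

Let $b=n_1+\dots+n_d$ with all terms in the set $\N_0$ of Lemma~\ref{reiter}. This set is closed under scalar multiplication, so such elements $b$ are dense in $A$. Given $\varepsilon>0$, choose $\mathbf m=(m_1,\dots,m_k)$ and $h$ for these terms as in that lemma. Write $\mu=\mu_{\mathbf m}$ and $\alpha_j=\alpha_{m_j}$. Put $w_j(y)=\mu(\alpha_jy,y)$ on $\dom m_j$ and $w_j=0$ elsewhere, so that $w_j\ge|m_j|^2$. Fix $\theta>0$ and set
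\[
V_j=\sigma(m_j)(w_j+\theta)^{-1/2}\in\B(K).
\]
Let $\Delta:\B(K)\to\M$ be the ucp map taking an operator to its diagonal blocks. Define a completely positive map $\Phi:\B(K)\to\B(H)$ by
\[
\Phi(R)=\sum_{i,j}m_i\,\Psi\bigl(\Delta(V_i^*RV_j)\bigr)\,m_j^*.
\]

We first compute $\Phi(\sigma(n))$, where either $n\in\N$, or $n=1$ and $\alpha_n=\id$. The element $t=m_i^*nm_j$ belongs to $\N$, and $\Fix(t)=\{y:\alpha_iy=\alpha_n\alpha_jy\}$. As $\Delta(\sigma(t))=\sigma(t)1_{\Fix(t)}$, we have
\[
\Delta(V_i^*\sigma(n)V_j)=\sigma(t)g_{ij},\qquad g_{ij}=1_{\Fix(t)}(w_i+\theta)^{-1/2}(w_j+\theta)^{-1/2}.
\]
Parts (i) and (ii) of Lemma~\ref{rules} now give
\begin{equation}\label{eq:Phi}
\Phi(\sigma(n))=\sum_{i,j}(m_im_i^*)\,nm_j\Psi(g_{ij})m_j^*=n\sum_jm_j\Psi(g_j^n)m_j^*,
\end{equation}
where $g_j^n=\sum_i\bigl((m_im_i^*)\circ\alpha_{nm_j}\bigr)g_{ij}$. This function vanishes outside $\dom(nm_j)$, and for $y\in\dom(nm_j)$ and $z=\alpha_jy$ we have
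\begin{equation}\label{eq:g}
g_j^n(y)=\frac{\mu(\alpha_nz,y)}{\sqrt{(\mu(\alpha_nz,y)+\theta)(\mu(z,y)+\theta)}}.
\end{equation}
In particular $g_j^1=w_j/(w_j+\theta)$. Thus $h-\Phi(1)=\sum_jm_j\Psi(\theta/(w_j+\theta))m_j^*$, and Lemma~\ref{rules}(iii) yields
\begin{equation}\label{eq:unit}
0\le h-\Phi(1)\le k\theta.
\end{equation}
Since $h\le1$, the map $\Phi$ is contractive.

Now let $n$ be one of $n_1,\dots,n_d$. By \eqref{eq:Phi} and Lemma~\ref{rules}(ii), the norm of $\Phi(\sigma(n))-n\Phi(1)$ equals that of the self-adjoint operator
\[
Q=|n|\sum_jm_j\Psi(g_j^n-g_j^1)m_j^*=\sum_jm_j\Psi(e_j)m_j^*,\qquad e_j=(|n|\circ\alpha_j)(g_j^n-g_j^1).
\]
Consider the sum $\sum_{j:\,\alpha_jy=z}|m_j|^2(y)e_j(y)$. It vanishes for $z\notin\dom n$. For $z\in\dom n$, \eqref{eq:g} shows that it equals
\[
|n|(z)\,\chi(\mu_0)\bigl(\chi(\mu_1)-\chi(\mu_0)\bigr),
\]
where $\mu_0=\mu(z,y)$, $\mu_1=\mu(\alpha_nz,y)$ and $\chi(x)=x/\sqrt{x+\theta}$. The derivative of $\chi^2$ lies between $0$ and $1$ on $[0,\infty)$, so
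\[
\chi(\mu_0)\,|\chi(\mu_1)-\chi(\mu_0)|\le|\chi(\mu_1)^2-\chi(\mu_0)^2|\le|\mu_1-\mu_0|.
\]
Hence the sum has absolute value at most $\mu_{\mathbf l}(z,y)$, with $\mathbf l$ as in Lemma~\ref{reiter}(ii). Apply Lemma~\ref{compare} to the combined family $(\mathbf l,\mathbf m)$, using the function $1$ for each $l_i$ and $\pm e_j$ for $m_j$. It gives $\sum_il_il_i^*\pm Q\ge0$, and so $\|Q\|\le\varepsilon$. Together with \eqref{eq:unit} and Lemma~\ref{reiter}(i), this shows that
\[
\|\Phi(\sigma(n))-n\|\le2\varepsilon+k\theta\|n\|.
\]
As $\Phi$ is contractive, we conclude that
\[
\|b\|\le\|\sigma(b)\|+2d\varepsilon+k\theta\sum_{i=1}^d\|n_i\|.
\]
Letting first $\theta\to0$ and then $\varepsilon\to0$, we get $\|b\|\le\|\sigma(b)\|$, as required.
\end{proof}

\begin{cor}\label{reps}
If the action in $\Sigma=(X,G)$ is amenable, in particular if $G$ is amenable, then $\pi(C(X))'$ has the intersection property in $\tilde\pi(C^*(\Sigma))$ for every representation $\tilde\pi=\pi\times u$. The same holds for the commutant of the image of $C_0(X)$ in any quotient of the $C^*$-algebra of a twisted amenable \'etale groupoid with unit space $X$.
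\end{cor}

\begin{proof}
Combine Example~\ref{examples}, Lemma~\ref{quot} and Theorem~\ref{main}.
\end{proof}

In other words, whenever $I\subsetneq J$ are closed ideals in one of these algebras, some $a\in J\setminus I$ satisfies $af-fa\in I$ for all $f\in C_0(X)$. In the non-Hausdorff case, ideals contained in the singular ideal are not excepted.

We return briefly to $G=\mathbb Z$. Here $\pi(C(X))'$ is commutative, and $\Ad u$ induces a homeomorphism of its spectrum \cite[Theorem 3.6]{ST}. Consider the characters that are either aperiodic or interior to the set of points of some exact period. They form a dense invariant set \cite[Lemma 2.1]{ST}, and $\Phi'(\tilde\pi)$ is the family of their pure state extensions. It is called total if zero is the only positive element on which all its members vanish.

\begin{cor}\label{total}
For $G=\mathbb Z$, the family $\Phi'(\tilde\pi)$ is total for every representation $\tilde\pi$.
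\end{cor}

\begin{proof}
The elements $a$ with $\varphi(a^*a)=0$ for all $\varphi\in\Phi'(\tilde\pi)$ form a closed left ideal. The family is invariant under $\Ad u^{\pm1}$ and its members are multiplicative on $\pi(C(X))$, so this left ideal is stable under right multiplication by $u^{\pm1}$ and $\pi(C(X))$. It is therefore an ideal. By density it meets $\pi(C(X))'$ only in zero, and Corollary~\ref{reps} applies.
\end{proof}

A single non-amenable action, for instance a trivial one, may satisfy the conclusion of Corollary~\ref{reps}. The converse does hold once extensions are taken into account. We use a theorem of Anantharaman-Delaroche \cite[Th\'eor\`emes 3.3 and 4.9]{AD}: the action of $G$ on $X$ is amenable if and only if there is an equivariant norm one projection from $\ell^\infty(G,C(X)^{**})$, with the diagonal action, onto the constant functions $C(X)^{**}$.

\begin{thm}\label{converse}
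For a system $\Sigma=(X,G)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The action is amenable.
\item[(ii)] For every system $\Sigma_1=(Y,G)$ having $\Sigma$ as a factor and every representation $\tilde\pi=\pi\times u$ of $C^*(\Sigma_1)$, the algebra $\pi(C(Y))'$ has the intersection property in $\tilde\pi(C^*(\Sigma_1))$.
\end{enumerate}
In particular, $G$ is amenable if and only if the conclusion of Corollary~\ref{reps} holds for all actions of $G$ on compact Hausdorff spaces.
\end{thm}

\begin{proof}
Extensions of amenable actions are amenable, so (i) implies (ii) by Corollary~\ref{reps}.

Assume (ii). We may suppose that $G$ is infinite. Let $G$ act by shifts on $\Omega=\{0,1\}^G$, with the uniform product Radon measure $\nu$, and consider the commutative von Neumann algebra
\[
N=C(X)^{**}\mathbin{\bar\otimes}L^\infty(\Omega,\nu)
\]
with the diagonal action. Its spectrum $Y$ has $X$ as a factor. In its standard form \cite{Haa} on a Hilbert space $L$, the algebra $N$ is maximal abelian in $\B(L)$ and the action is implemented by a unitary representation $u$. Put $A=C^*(N,u(G))$. The commutant of $N$ in $A$ is $N$, so by (ii) the algebra $N$ has the intersection property in $A$.

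We identify $A$ with the reduced crossed product, by the usual argument for free actions (cf.\ \cite{AS}). Let $b=\sum_{g\in F}a_gu_g$ with $F$ finite and $a_g\in N$. Each $g\ne e$ has a closed null set of fixed points in $\Omega$. The clopen sets $O$ with $gO\cap O=\emptyset$ for all $g\in F\setminus\{e\}$ thus cover an open set of full measure, and the projections $p=1\otimes1_O$ have supremum $1$. Since $pbp=a_ep$, we get $\|a_e\|\le\|b\|$. So $b\mapsto a_e$ extends to a conditional expectation of $A$ onto $N$. The associated Hilbert module representation is the regular one, and gives a $*$-homomorphism of $A$ onto $N\rtimes_rG$ that is the identity on $N$. By the intersection property it is an isomorphism.

Now $N\rtimes_rG\subseteq\ell^\infty(G,N)\rtimes_rG$. Let $\Gamma$ be an Arveson extension to the larger algebra of the inverse isomorphism $N\rtimes_rG\to A\subseteq\B(L)$. It is a bimodule map over $N$ and the group unitaries. Hence it maps $\ell^\infty(G,N)$ equivariantly into the commutant of $N$ in $\B(L)$, which is $N$. The restriction of $(\id\otimes\nu)\circ\Gamma$ to $\ell^\infty(G,C(X)^{**})$ is then an equivariant norm one projection onto $C(X)^{**}$. This proves (i). For the last assertion, take $X$ to be a point.
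\end{proof}

We do not know whether Theorem~\ref{main} remains true if the skeleton is arbitrary and $A$ is assumed to be nuclear instead.

\section{Intermediate subalgebras and projections}\label{sec:inter}

In this section the action is amenable, $\tilde\pi=\pi\times u$ is arbitrary, and we write $A=\tilde\pi(C^*(\Sigma))$ and $M=\pi(C(X))'$. Replacing $X$ by a closed invariant subset, we may assume that $\pi$ is faithful, and we omit it from the notation. For faithful $\tilde\pi$ the theorem below follows from \cite{Zar}. Its proof adapts the use of unique state extensions in \cite{ST,BNRSW}.

For $g\in G$ let $U_g=\{x:gx\ne x\}$. As $C(X)$ is central in $M$, the closed span of $C_0(U_g)M$ is an ideal of $M$. Let $M_g$ be its annihilator in $M$. The sum $I_g$ of these two ideals is essential in $M$, and so is $I_F=\bigcap_{g\in F}I_g$ for finite $F\subseteq G$. Let $\mathcal P_F$ be the set of pure states of $M$ that do not vanish on $I_F$. Since $I_F$ is essential, $\mathcal P_F$ separates the elements of $M$, and $\sup_{\omega\in\mathcal P_F}\omega(c^*c)=\|c\|^2$ for $c\in M$.

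\begin{lem}\label{unique}
Any two state extensions to $A$ of an element $\omega\in\mathcal P_F$ agree on $C(X)u_g$ for each $g\in F$.
\end{lem}

\begin{proof}
On the central subalgebra $C(X)$, the pure state $\omega$ is evaluation at a point $x$. An extension $\psi$ therefore satisfies $\psi(fa)=\psi(af)=f(x)\psi(a)$ for $f\in C(X)$ and $a\in A$, and it suffices to determine $\psi(u_g)$. If $gx\ne x$, choose $f$ with $f(x)=1$ and $fu_gf=0$; then $\psi(u_g)=0$. If $gx=x$, then $\omega$ vanishes on $C_0(U_g)M$, hence not on $M_g$. Being pure, it tends to $1$ along an approximate unit $(e_i)$ of $M_g$. Now $u_gM_g\subseteq M$, because $f\circ g-f\in C_0(U_g)$ for all $f\in C(X)$. So $\psi(u_g)=\lim\psi(u_ge_i)=\lim\omega(u_ge_i)$.
\end{proof}

\begin{pro}\label{state}
For each non-zero positive $b\in A$ there is a pure state of $M$ none of whose state extensions to $A$ vanishes at $b$.
\end{pro}

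\begin{proof}
For $a\in A$ put
\[
\rho(a)=\inf_F\,\sup\{\psi(a^*a)^{1/2}:\psi\text{ is a state of $A$ with }\psi|_M\in\mathcal P_F\}.
\]
This is a decreasing limit of seminorms, and $\rho(ca)\le\|c\|\rho(a)$ for $c\in A$. We have $\rho(af)\le\|f\|\rho(a)$ for $f\in C(X)$, and $\rho(au_g)=\rho(a)$ because $u_gI_Fu_g^*=I_{gFg^{-1}}$. The null space of $\rho$ is thus a closed ideal. On $M$ the seminorm $\rho$ is the norm, so this ideal is zero by Corollary~\ref{reps}.

Choose $\varepsilon>0$ with $\rho(b^{1/2})^2>2\varepsilon$, and a finite sum $b_0=\sum_{g\in F}f_gu_g$ with $\|b-b_0\|<\varepsilon$. Some state $\psi$ with $\psi|_M\in\mathcal P_F$ satisfies $\psi(b)>2\varepsilon$. By Lemma~\ref{unique}, every extension of $\psi|_M$ agrees with $\psi$ at $b_0$, and is therefore non-zero at $b$.
\end{proof}

\begin{thm}
Let the action be amenable and let $\tilde\pi$ be any representation of $C^*(\Sigma)$.
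\begin{enumerate}
\item[(i)] The algebra $\pi(C(X))'$ has the intersection property in every $C^*$-algebra $B$ with $\pi(C(X))'\subseteq B\subseteq\tilde\pi(C^*(\Sigma))$.
\item[(ii)] There is at most one norm one projection from $\tilde\pi(C^*(\Sigma))$ onto $\pi(C(X))'$, and such a projection is faithful.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I$ be a closed ideal of $B$ with $I\cap M=\{0\}$. Then $M$ embeds in $B/I$, so every state of $M$ extends to a state of $B$ vanishing on $I$, and from there to a state of $A$. By Proposition~\ref{state}, $I$ has no non-zero positive element. This proves (i).

If $E$ is a norm one projection onto $M$, then $\omega\circ E$ is a state extension of $\omega$ for every state $\omega$ of $M$. So $E$ is faithful by Proposition~\ref{state}. By Lemma~\ref{unique}, the value $\omega(E(fu_g))$ does not depend on $E$ when $\omega\in\mathcal P_{\{g\}}$. These states separate the elements of $M$, and the elements $fu_g$ span a dense subspace of $A$. Hence $E$ is unique.
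\end{proof}

\end{document}
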